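\documentclass[a4paper,11pt,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[height=22.5cm,width=15.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vect}{Vec}
\newcommand{\uAut}{\underline{\mathrm{Aut}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
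\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title{Automorphism groups of non-compact complex superspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cX$ be a complex superspace, possibly singular and non-compact. We prove that its automorphism functor is represented by a complex Lie supergroup if and only if the Lie superalgebra $\Vect(\cX)$ of holomorphic vector fields is finite-dimensional and all even vector fields are complete. Finite dimension alone is equivalent to representability by a generalized Lie supergroup, which is locally the germ of a complex supermanifold along a real submanifold. This applies to every supermanifold over a pseudoconcave manifold. If that manifold is exhausted by pseudoconcave domains, the resulting topology is the compact-open one. The theorem of Bergner and Kalus on compact complex supermanifolds is a special case. We also construct a pseudoconcave manifold whose automorphism group is not a Lie group in the compact-open topology.
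\end{abstract}

\maketitle
\begin{center}
{\bf Keywords:} complex superspace; automorphism group; pseudoconcavity\\
\vskip0.2cm
{\bf MSC2020:} 32M05, 32C11, 32F10, 58A50
\end{center}

\section{Introduction}

By a theorem of Bochner and Montgomery \cite{BM47}, the biholomorphic self-maps of a compact complex manifold form a complex Lie group. Bergner and Kalus \cite{BK} carried this over to a compact complex supermanifold $\cX$. They showed that the group $\Aut_{\bar0}(\cX)$ of its automorphisms is a complex Lie group in the compact-open topology. This group underlies a complex Lie supergroup with Lie superalgebra $\Vect(\cX)$, and every holomorphic action of a Lie supergroup on $\cX$ factors uniquely through that supergroup. Here we drop both compactness and smoothness, and determine exactly when the families of automorphisms of $\cX$ are classified by a supergroup.

The compact case has been studied in several settings. Compact complex spaces are treated in \cite{Ke}, \cite{Ka} and \cite{Do}, and representability theorems for complex superspaces are due to Flenner and Sundararaman \cite{FS}. In algebraic supergeometry, the automorphism functor is representable for superprojective superschemes \cite{BHP} and, by a theorem of Zubkov \cite{Zu}, for proper superschemes. For compact $\cX$ we therefore claim only a different proof.

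In the non-compact case, Fujimoto \cite{Fu} found Lie group structures on the automorphism groups of several classes of irreducible complex spaces, among them spaces with a strong concavity property. Palais' theory \cite{Pa} integrates finite-dimensional Lie algebras of complete vector fields, and it was extended to supermanifolds in \cite{Kn} and \cite{Be}. Closest to our problem is Ostermayr's work \cite{Os} on $G$-structures of finite type. He points out two obstructions to representability: an infinitesimal automorphism may be incomplete, and it may fail to be a complex combination of complete ones.

We show that for complex superspaces both obstructions disappear once germs of complex superspaces along subsets are admitted. We call these \emph{generalized superspaces} (see Definition~\ref{def:gen}). A \emph{generalized Lie supergroup} is a group object which is locally the germ of $\C^{p|q}$ along a real linear subspace $V\subseteq\C^p$. For $V=\C^p$ this is a complex Lie supergroup. Let $\uAut(\cX)$ be the functor which assigns to a generalized superspace $\cS$ the group of automorphisms of $\cS\times\cX$ over $\cS$.

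\begin{thmA}
Let $\cX$ be a complex superspace.
\begin{enumerate}[(i)]
\item The functor $\uAut(\cX)$ is representable if and only if $\dim\Vect(\cX)<\infty$.
\item In this case it is represented by a generalized Lie supergroup $\Aut(\cX)$ with Lie superalgebra $\Vect(\cX)$. The underlying real Lie group is $\Aut_{\bar0}(\cX)$, and its Lie algebra consists of the complete even vector fields. Every action of a generalized Lie supergroup $\cG$ on $\cX$ is induced by a unique homomorphism $\cG\to\Aut(\cX)$.
\item The restriction of $\uAut(\cX)$ to complex superspaces is represented by a complex superspace if and only if $\dim\Vect(\cX)<\infty$ and all even vector fields are complete. The representing object is then the complex Lie supergroup $\Aut(\cX)$.
\end{enumerate}
\end{thmA}

Our second result gives geometric conditions under which Theorem~A applies, and it identifies the topology. Pseudoconcavity is meant in the weak sense of Andreotti \cite{An} (see Definition~\ref{def:pc}). It is a condition on the underlying manifold only.

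\begin{thmB}
Let $\cX$ be a compact complex superspace, or a connected complex supermanifold whose underlying manifold $X$ contains a pseudoconcave domain. Then $\dim\Vect(\cX)<\infty$, so that $\Aut(\cX)$ exists. If $X$ is compact or exhausted by pseudoconcave domains, then the topology of the Lie group $\Aut_{\bar0}(\cX)$ is the compact-open topology.
\end{thmB}

Even vector fields on a compact superspace are complete, so the two theorems contain the result of \cite{BK}. All its conclusions also hold, for instance, for every supermanifold over the regular locus of a compact normal space with isolated singularities (see Example~\ref{ex:reg}).

The article is organized as follows. In Section~3 we show that the velocities of curves of automorphisms are exactly the complete vector fields. This is a version of an argument from Palais' theory. In Section~4, finitely many jets are used as coordinates near the identity, an idea familiar from CR geometry (cf.\ \cite{LMZ}). The main point is that these coordinates classify families over singular and non-reduced parameter spaces, although no estimate is uniform on $X$. Theorem~A follows in Section~5. Its proof uses neither the solution of Hilbert's fifth problem nor Harish-Chandra pairs.

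Theorem~B is proved in Sections~6 and~7. There we combine the finiteness argument of \cite{CS} and \cite{An} with H.~Cartan's method of difference quotients \cite{Ca}. Section~8 shows that the exhaustion cannot be omitted, even for ordinary manifolds. Section~9 contains examples, including pseudoconcave supermanifolds for which no complex Lie supergroup has the universal property.

\section{Preliminaries and Notation}

A \emph{complex superspace} is a Hausdorff locally ringed superspace which is locally isomorphic to the subspace of a superdomain in $\C^{m|n}$ defined by finitely many homogeneous functions. An open subset with such an embedding is a \emph{chart}, and its even and odd coordinates are all denoted by $z_j$. As in \cite{BK}, the space underlying $\cX$ is $X$, and a morphism $\varphi$ has underlying map $\tilde\varphi$ and pullback $\varphi^*$. Vector fields are superderivations of $\cO_\cX$. We assume that $X$ is second-countable. Parameter spaces and Lie groups may have uncountably many components.

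The local rings of a complex superspace satisfy Krull's theorem $\bigcap_k\fm^k=0$. If a germ $h$ on a chart is induced by a germ $F$ on $\C^{m|n}$, we can write $F(z)-F(z')=\sum_j(z_j-z_j')F_j(z,z')$. For morphisms $\varphi,\psi$ with values near the given point, and for vector fields $v$, we then have
\begin{equation}\label{eq:had}
\varphi^*h-\psi^*h=\sum_j(\varphi^*z_j-\psi^*z_j)\,F_j(\varphi^*z,\psi^*z),
\qquad vh=\sum_j(vz_j)\frac{\partial F}{\partial z_j}.
\end{equation}
The second formula holds for polynomials, and hence in general by Krull's theorem.

Let $\cT$ be a complex superspace and $S\subseteq T$ a subset. We write $\cT|_S$ for $S$ endowed with the topological restriction of $\cO_\cT$, so that the stalks are still the rings $\cO_{\cT,s}$. Morphisms between such spaces are the morphisms of ringed spaces which are locally induced by holomorphic morphisms of the ambient superspaces. An \emph{arc} is a morphism defined on $\C|_I$, where $I\subseteq\R$ is an open interval. In a local embedding it is just a real-analytic curve in $S$.

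\begin{defi}\label{def:gen}
We call $\cT|_S$ a \emph{local model} if $S$ has a basis of open sets within each of which any two points are joined by a finite chain of arcs. A \emph{generalized superspace} is a Hausdorff ringed space obtained by gluing local models along isomorphisms of open subsets. It is a \emph{generalized supermanifold} if the models can be taken to be $\C^{p|q}|_W$, with $W$ open in a real linear subspace of $\C^p$. A \emph{generalized Lie supergroup} is a group object among generalized supermanifolds.
\end{defi}

Products exist and are locally given by $(\cT\times\cT')|_{S\times S'}$. Every complex superspace is a generalized superspace, since any two points of a connected complex space are joined by a chain of holomorphic discs (e.g.\ by resolution of singularities). A real-analytic supermanifold with complexified structure sheaf has the models $\C^{p|q}|_W$ with $W$ open in $\R^p$. Thus both complex and real-analytic Lie supergroups are covered by the definition. The space underlying a generalized Lie supergroup is a real Lie group.

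A \emph{family} over $\cS$ is an element $\varphi\in\uAut(\cX)(\cS)$. Its base change along $f:\cS'\to\cS$ is denoted by $\varphi_f$. In particular, each $s\in S$ gives an element $\varphi_s\in\Aut_{\bar0}(\cX)$. Families can be glued over open covers of $S$. Functions on $\cX$ are also regarded as functions on $\cS\times\cX$.

A \emph{jet functional} at $x\in X$ is a homogeneous linear form $\lambda$ on $\cO_{\cX,x}$ which vanishes on some power $\fm_x^k$. Restricting to $\cO_\cS\otimes(\cO_{\cX,x}/\fm_x^k)$ and applying $r\otimes h\mapsto\lambda(h)r$, we get a map
$$\lambda:\cO_{\cS\times\cX}|_{S\times\{x\}}\to\cO_\cS$$
which commutes with base change. By Krull's theorem, a function annihilated by all jet functionals is zero.

The \emph{integral curves} of an even vector field are the real-time integral curves in $X$ of its reduction, computed in charts. The field is \emph{complete} if they all exist on $\R$. For this it suffices that they all exist on one interval $(-T,T)$.

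\begin{lemma}\label{lem:flow}
Let $v\in\Vect_{\bar0}(\cX)$, and let $D_v\subseteq\C\times X$ be the open set of pairs $(t,x)$ such that the integral curve of $tv$ starting at $x$ exists on $[0,1]$. There is a morphism $\exp(tv):(\C\times\cX)|_{D_v}\to\cX$ whose pullback has the Taylor series $\sum_kt^kv^k/k!$ at $t=0$ and satisfies $\partial_t\circ\exp(tv)^*=v\circ\exp(tv)^*$.

It always defines a family over $\C|_{\{0\}}$. It defines a family over $\C|_\R$ if $v$ is complete, and over $\C$ if all complex multiples of $v$ are complete.
\end{lemma}

\begin{proof}
Even holomorphic vector fields on superdomains have holomorphic local flows (see \cite{GW}). In a small chart with ideal $\mathcal J$, lift the functions $vz_j$ to the ambient superdomain. By \eqref{eq:had} the resulting field $\hat v$ induces $v$, so $\hat v\mathcal J\subseteq\mathcal J$. For $F\in\mathcal J$, all Taylor coefficients $\hat v^kF/k!$ of $\exp(t\hat v)^*F$ lie in $\mathcal J$. By Krull's theorem the flow of $\hat v$ therefore restricts to the chart near $t=0$.

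These restrictions are determined by their Taylor series. Hence near $\{0\}\times X$ they glue, commute with $v$, and satisfy the group law and the differential equation. If $(t_0,x)\in D_v$, the corresponding curve segment is compact, so the $N$-th iterate of $\exp(tv/N)$ is defined near $(t_0,x)$ for large $N$. By the group law its germ does not depend on $N$. This defines $\exp(tv)$ on $D_v$. In each of the three cases listed, $\exp(-tv)$ is the inverse family.
\end{proof}

\section{Curves of automorphisms and complete vector fields}

In this section and the next, $\Vect(\cX)$ is assumed to have finite dimension $(p|q)$. Our first aim is to describe the directions in which a curve of automorphisms can move.

Consider the linear forms $v\mapsto\lambda(vh)$ on $\Vect(\cX)$, where $\lambda$ is a jet functional and $h$ is a homogeneous local function. They separate points. We can therefore fix jet functionals $\lambda_i$ at points $x_i$, and homogeneous functions $h_i$ on open neighbourhoods $O_i$ of $x_i$, such that
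$$L:\Vect(\cX)\to\C^{p|q},\qquad L(v)=\big(\lambda_i(vh_i)\big)_{1\le i\le p+q},$$
is an isomorphism of super vector spaces.

Let $\varphi$ be a family over $\C|_I$. The even derivation $\partial_t-\varphi^*\circ\partial_t\circ(\varphi^*)^{-1}$ annihilates $t$. It thus induces on each fibre a vector field $\delta\varphi(t)\in\Vect_{\bar0}(\cX)$, the \emph{velocity} of $\varphi$, and we have
$$\partial_t(\varphi_t^*h)=\delta\varphi(t)(\varphi_t^*h).$$
Applying $L$ shows that $\delta\varphi$ is real-analytic in $t$. The definition gives the product rule
\begin{equation}\label{eq:prod}
\delta(\varphi\circ\psi)(t)=\delta\psi(t)+\psi_t^*\circ\delta\varphi(t)\circ(\psi_t^*)^{-1}.
\end{equation}

\begin{lemma}\label{lem:ode}
Let $\varphi,\psi$ be families over $\C|_I$ with $\delta\varphi=\delta\psi$. If $\varphi_t=\psi_t$ for one $t\in I$, then this holds for all $t\in I$.
\end{lemma}

\begin{proof}
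By \eqref{eq:prod}, the family $\chi=\varphi\circ\psi^{-1}$ has velocity zero. So $\lambda(\chi_t^*h)$ is locally constant in $t$ wherever it is defined, for all $\lambda$ and $h$. Taking values of coordinate functions, we see that $\tilde\chi_t(x)$ is constant for each $x$. Then all jets of $\chi_t^*h$ at $x$ are constant on $I$, and $\chi_t$ does not depend on $t$.
\end{proof}

More generally, let $F$ be a family over $\C^{r|s}|_W$, with $W$ open in a real subspace $V\subseteq\C^r$. Using the directional derivative $\partial_u$, $u\in V$, in place of $\partial_t$, we obtain $\R$-linear maps $\omega^F_w:V\to\Vect_{\bar0}(\cX)$ which depend real-analytically on $w\in W$. For an arc $c$ in $W$ the chain rule gives
\begin{equation}\label{eq:chain}
\delta(F_c)(t)=\omega^F_{c(t)}(c'(t)).
\end{equation}

Let $\fa$ be the set of all velocities $\delta\varphi(t)$ of all families over open intervals. By \eqref{eq:chain}, each $\omega_w^F$ takes values in $\fa$.

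\begin{prop}\label{prop:complete}
The set $\fa$ is a real Lie subalgebra of $\Vect_{\bar0}(\cX)$, and it consists exactly of the complete even vector fields.
\end{prop}

\begin{proof}
Replacing $\varphi_t$ by $\varphi_{t_0}^{-1}\circ\varphi_{t_0+t}$, we can write each element of $\fa$ as $\delta\varphi(0)$ with $\varphi_0=\id$. Rescaling $t$ and using \eqref{eq:prod}, we see that $\fa$ is a real vector space. A complete field $v$ is the velocity of $\exp(tv)$ and so lies in $\fa$.

For the converse, choose families $\varphi^1,\dots,\varphi^r$ with $\varphi^j_0=\id$ whose velocities at $0$ form a basis of $\fa$. Put $F_u=\varphi^1_{u_1}\circ\dots\circ\varphi^r_{u_r}$ for $u$ near $0\in\R^r$. The map $\omega^F_u:\R^r\to\fa$ is bijective for $u=0$, hence for small $u$. Given $v\in\fa$, solve the real-analytic equation
$$c'=(\omega^F_c)^{-1}(v),\qquad c(0)=0,$$
on an interval $(-T,T)$. The family $\psi=F_c$ has constant velocity $v$, and $\psi_0=\id$. Thus $\psi^*$ has the Taylor series $\sum t^kv^k/k!$, and $\psi=\exp(tv)$ near $\{0\}\times X$. Lemma~\ref{lem:ode} gives $\psi_{s+t}=\psi_s\circ\psi_t$ whenever $s,t,s+t\in(-T,T)$. Hence $t\mapsto\tilde\psi_t(x)$ is an integral curve of $v$ on $(-T,T)$ for every $x$, and $v$ is complete.

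Finally, $\fa$ is invariant under conjugation by automorphisms, by \eqref{eq:prod}. Differentiating $\exp(tv)^*\circ v'\circ\exp(-tv)^*$ at $t=0$ gives $[v,v']\in\fa$ for $v,v'\in\fa$.
\end{proof}

\section{Families of automorphisms near the identity}

We now construct one family $E$ from which all families near the identity are obtained by a unique base change.

For a family $\varphi$ over $\cS$, set
$$\ell(\varphi)=\big(\lambda_i(\varphi^*h_i)\big)_{1\le i\le p+q}.$$
This is a morphism to $\C^{p|q}$, defined on the open set of those $s$ with $\tilde\varphi_s(x_i)\in O_i$ for all $i$. It satisfies $\ell(\varphi_f)=\ell(\varphi)\circ f$. If $g\in\Aut_{\bar0}(\cX)$ and $\ell(g)$ is defined, put $L_g(v)=\big(\lambda_i(v(g^*h_i))\big)_i$. Thus $L_{\id}=L$.

\begin{lemma}\label{lem:rigid}
Let $\varphi,\psi$ be families over $\cS$ with $\varphi_s=\psi_s$ for all $s\in S$. Suppose that $\ell(\varphi)$ and $\ell(\psi)$ are defined and equal on $\cS$, and that all maps $L_{\psi_s}$ are injective. Then $\varphi=\psi$.
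\end{lemma}

\begin{proof}
The underlying maps agree. Fix $s\in S$, put $g=\psi_s$, and let $\fm$ be the maximal ideal of $\cO_{\cS,s}$. By Krull's theorem at the points $(s,x)$, it suffices to show that $\varphi^*\equiv\psi^*$ modulo $\fm^k$ along $\{s\}\times X$ for all $k$. For $k=1$ this is assumed.

Suppose that it holds for some $k\ge1$. On the sheaf $(\cO_{\cS,s}/\fm^{k+1})\otimes\cO_\cX$ we can then write $\varphi^*\circ(\psi^*)^{-1}=\id+D$. Here $D$ vanishes on multiples of $\fm$, and it induces an even derivation $\cO_\cX\to(\fm^k/\fm^{k+1})\otimes\cO_\cX$ because $2k\geq k+1$. In terms of a homogeneous basis $(r_\mu)$ of $\fm^k/\fm^{k+1}$, we have $D=\sum_\mu r_\mu\otimes v_\mu$ with global vector fields $v_\mu$. Therefore
$$0=\lambda_i(\varphi^*h_i-\psi^*h_i)\equiv\sum_\mu\lambda_i\big(v_\mu(g^*h_i)\big)\,r_\mu\pmod{\fm^{k+1}}$$
for all $i$. This says that $L_g(v_\mu)=0$ for all $\mu$, so $D=0$.
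\end{proof}

Choose a complex basis $v_1,\dots,v_k$ of $\fa\cap i\fa$, and a real basis $v_{k+1},\dots,v_{k+l}$ of a complement of $\fa\cap i\fa$ in $\fa$. These fields are linearly independent over $\C$. Extend them to a basis $v_1,\dots,v_p$ of $\Vect_{\bar0}(\cX)$. In this basis $\fa$ corresponds to
$$V=\C^k\times\R^l\times\{0\}\subseteq\C^p.$$
Let $Q_1,\dots,Q_q$ be a basis of $\Vect_{\bar1}(\cX)$. For an odd coordinate $\tau_j$, the pullback $h\mapsto h+\tau_jQ_jh$ defines a family $\exp(\tau_jQ_j)$ over $\C^{0|1}$. By Lemma~\ref{lem:flow} and Proposition~\ref{prop:complete},
$$E=\exp(t_1v_1)\circ\dots\circ\exp(t_pv_p)\circ\exp(\tau_1Q_1)\circ\dots\circ\exp(\tau_qQ_q)$$
is a family over $\C^{p|q}|_V$. We have $E_0=\id$, and the first derivatives of $E^*$ at $0$ are the fields $v_j$ and $Q_j$.

In particular, the Jacobian matrix of $\ell(E)$ at $0$ is the matrix of $L$, which is invertible. By the inverse function theorem and by continuity, there is a ball $B\subseteq\C^p$ around $0$ with the following properties, where $W=B\cap V$ and $\cW=\C^{p|q}|_W$:
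\begin{enumerate}[(a)]
\item On $\cW$, the morphism $\ell(E)$ is the restriction of an open embedding $\kappa:\C^{p|q}|_B\to\C^{p|q}$.
\item The map $\omega_w:=\omega_w^E:V\to\fa$ is bijective for all $w\in W$.
\item The map $L_{E_w}$ is injective for all $w\in W$.
\end{enumerate}
From now on $E$ is regarded as a family over $\cW$. By (a), the map $w\mapsto E_w$ is injective.

\begin{prop}\label{prop:chart}
Let $\varphi$ be a family over a generalized superspace $\cS$. Then
$$S_\varphi=\{s\in S\mid\varphi_s=E_w\text{ for some }w\in W\}$$
is open, and there is a unique morphism $f:\cS|_{S_\varphi}\to\cW$ such that $\varphi=E_f$ over $S_\varphi$.
\end{prop}

\begin{proof}
Let $S'$ be the open set on which $\ell(\varphi)$ is defined and takes values in $\tilde\kappa(B)$. Put
$$f=\kappa^{-1}\circ\ell(\varphi):\cS|_{S'}\to\C^{p|q}|_B.$$
If $\varphi_s=E_w$, then $s\in S'$ and $\tilde f(s)=w$. By (a), the restriction of $f$ is the only candidate for the required morphism.

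We claim that an arc $\gamma:\C|_I\to\cS|_{S'}$ which meets $S_\varphi$ lies in $S_\varphi$. Put $\psi=\varphi_\gamma$ and $c=\tilde f\circ\tilde\gamma:I\to B$, and suppose $\tilde\gamma(t_0)\in S_\varphi$. Since $\delta\psi$ takes values in $\fa$, property (b) allows us to solve
$$b'(t)=\omega_{b(t)}^{-1}\big(\delta\psi(t)\big),\qquad b(t_0)=c(t_0),$$
in $W$ for $t$ near $t_0$. By \eqref{eq:chain} and Lemma~\ref{lem:ode} we have $\psi_t=E_{b(t)}$, and hence $c(t)=b(t)$, for these $t$. As $c$ is real-analytic and $V$ is a linear subspace, it follows that $c(I)\subseteq B\cap V=W$. The real-analytic identity $\omega_c(c')=\delta\psi$ holds near $t_0$, and so it holds on $I$. Lemma~\ref{lem:ode} now gives $\psi_t=E_{c(t)}$ for all $t\in I$, which proves the claim.

By the claim and Definition~\ref{def:gen}, the set $S_\varphi$ is open. Since $\tilde f(S_\varphi)\subseteq W$, the morphism $f$ restricts to $\cS|_{S_\varphi}\to\cW$. The families $\varphi$ and $E_f$ agree at each point of $S_\varphi$, and $\ell(E_f)=\kappa\circ f=\ell(\varphi)$. By (c) and Lemma~\ref{lem:rigid} they are equal.
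\end{proof}

\section{The automorphism supergroup}

In this section the translates of $\cW$ are glued together, and Theorem~A is deduced.

\begin{thm}\label{thm:rep}
If $\dim\Vect(\cX)<\infty$, then $\uAut(\cX)$ is represented by a generalized Lie supergroup $\Aut(\cX)$ with local model $\cW$ and underlying group $\Aut_{\bar0}(\cX)$. The infinitesimal action identifies its Lie superalgebra with $\Vect(\cX)$, and the Lie algebra of $\Aut_{\bar0}(\cX)$ with $\fa$.
\end{thm}

\begin{proof}
For each $g\in\Aut_{\bar0}(\cX)$ take a copy $\cW_g$ of $\cW$, carrying the family $g\circ E$. Apply Proposition~\ref{prop:chart} to $(g')^{-1}\circ g\circ E$. It shows that the set of $w$ with $g\circ E_w\in\{g'\circ E_{w'}\mid w'\in W\}$ is open. It also shows that on this set there is a unique morphism to $\cW_{g'}$ which pulls $g'\circ E$ back to $g\circ E$. By uniqueness these morphisms satisfy the cocycle condition. Gluing yields a ringed space $\Aut(\cX)$ with underlying set $\Aut_{\bar0}(\cX)$, together with a family $\Psi$ over it.

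This space is Hausdorff. Indeed, let $g\ne g'$. If $\tilde g(x)\neq\tilde g'(x)$ for some $x$, the continuous evaluation map at $x$ separates them. Otherwise $\lambda(g^*h)\ne\lambda((g')^*h)$ for some $\lambda$ and $h$, and $\lambda(\Psi^*h)$ is a continuous function on an open set containing both.

Let $\varphi$ be a family over $\cS$. The open sets $S_{g^{-1}\circ\varphi}$ cover $S$. On each of them Proposition~\ref{prop:chart} gives a unique morphism to $\cW_g$ inducing $\varphi$. These glue to the unique morphism $f:\cS\to\Aut(\cX)$ with $\Psi_f=\varphi$. Hence $\Aut(\cX)$ represents $\uAut(\cX)$. By Yoneda's lemma it is a group object and $\Psi$ is an action.

As for any action, $\xi\mapsto(\xi(e)\otimes\id)\circ\Psi^*$ is a homomorphism from the Lie superalgebra of right-invariant vector fields to $\Vect(\cX)$. It sends the coordinate tangent vectors of $\cW$ at $0$ to the basis $v_j,Q_j$, so it is bijective. It maps the tangent space $V$ of the underlying real Lie group onto $\fa$.
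\end{proof}

\begin{cor}\label{cor:univ}
Let $\dim\Vect(\cX)<\infty$, and let $\Psi_\cG:\cG\times\cX\to\cX$ be an action of a generalized Lie supergroup. Then exactly one homomorphism $\sigma:\cG\to\Aut(\cX)$ satisfies $\Psi\circ(\sigma\times\id_\cX)=\Psi_\cG$.
\end{cor}

\begin{proof}
The action defines a family over $\cG$, and $\sigma$ has to be its classifying morphism. If $\mu$ denotes the multiplications, then $\sigma\circ\mu$ and $\mu\circ(\sigma\times\sigma)$ classify the same family over $\cG\times\cG$. Hence they are equal.
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (ii) and the sufficiency in (i) follow from Theorem~\ref{thm:rep}, Corollary~\ref{cor:univ} and Proposition~\ref{prop:complete}. If moreover all even fields are complete, then $V=\C^p$ and $\Aut(\cX)$ is a complex Lie supergroup. This is the sufficiency in (iii).

Now let $\cG$ be a representing object as in (i) or (iii), and let $e\in G$ correspond to $\id_\cX$. Consider the one-point superspace with algebra $\C[\epsilon]/(\epsilon^2)$, where $\epsilon$ is even or odd. The families over it which reduce to $\id_\cX$ have the pullbacks $\id+\epsilon v$, with $v$ a vector field of the parity of $\epsilon$. Thus $\Vect(\cX)$ is the Zariski tangent space of $\cG$ at $e$, which is finite-dimensional.

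In case (iii), the universal family over $\cG$ therefore defines a morphism $\sigma:\cG\to\Aut(\cX)$. It is bijective on morphisms from one-point complex superspaces. Hence $\sigma^*:\cO_{\C^{p|q},0}\to\cO_{\cG,e}$ is bijective modulo all powers of the maximal ideals. It is then surjective by the inverse function theorem, and injective by Krull's theorem. So $\sigma$ maps a neighbourhood of $e$ in the complex superspace $\cG$ isomorphically onto an open superdomain in $\C^{p|q}$. Since $\tilde\sigma$ takes values in $V$, we get $V=\C^p$. This means that all even vector fields are complete.
\end{proof}

\section{Vector fields in the pseudoconcave case}

This section contains a compactness lemma. It gives the finite dimension of $\Vect(\cX)$, and it will also control the topology.

\begin{defi}[cf.\ \cite{An}]\label{def:pc}
A non-empty connected open subset $Y\Subset X$ of a complex manifold is a \emph{pseudoconcave domain} if every open neighbourhood $U$ of a point $x\in\partial Y$ contains a neighbourhood $U'$ of $x$ such that
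$$\sup_{U'}|h|\le\sup_{U\cap Y}|h|\qquad\text{for all }h\in\cO_X(U).$$
We say that $X$ is \emph{exhausted} by such domains if every compact subset lies in one of them.
\end{defi}

The condition holds if $\partial Y$ is smooth and its Levi form has a negative eigenvalue at every point. In that case there are arbitrarily small analytic discs through $x$ with boundary in $Y$, and the maximum principle applies to their small translates.

The sheaf $\cO_\cX$ is coherent on the complex space $(X,(\cO_\cX)_{\bar0})$. So each $\cO_\cX(U)$ has a canonical Fr\'echet topology, which on a superdomain is locally uniform convergence of all coefficients. We use the following standard facts (see \cite{GR}, Chapters V and VI).
\begin{itemize}
\item Convergence and boundedness are local properties. Products, pullbacks and jet functionals are continuous.
\item Bounded sequences have convergent subsequences. For $U''\Subset U'$ there is a continuous seminorm on $\cO_\cX(U')$ whose unit ball is bounded in $\cO_\cX(U'')$.
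\item Convergent sequences lift locally to convergent sequences on the ambient superdomain, by the open mapping theorem. Hence substitution into a fixed holomorphic function preserves convergence.
\end{itemize}
Let $\Omega\subseteq X$ be open. We say that morphisms $g_n:\cX|_\Omega\to\cX$ \emph{tend to the inclusion} if $\tilde g_n$ does so locally uniformly and $g_n^*h\to h$ locally for every local function $h$. By the last fact it is enough to test this on the coordinates of an atlas.

For the rest of the section we consider two cases:
\begin{enumerate}[(I)]
\item $\cX$ is a compact complex superspace, and $K=X$.
\item $\cX$ is a connected complex supermanifold, and $K=\overline Y$ for a pseudoconcave domain $Y$.
\end{enumerate}
Let $\Omega$ be an open neighbourhood of $K$. There are finitely many charts $U_\alpha^+$, with coordinates $z_{\alpha j}$, and open sets $U_\alpha''\Subset U_\alpha'\subseteq U_\alpha\Subset U_\alpha^+\cap\Omega$ such that the $U''_\alpha$ cover $K$ and the following holds:
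\begin{enumerate}
\item[(C)] A sequence in $\cO_\cX(U_\alpha)$ which is bounded near each point of $U_\alpha\cap K$ is bounded in $\cO_\cX(U'_\alpha)$.
\end{enumerate}
Indeed, at an interior point of $K$ we take $U'=U\subseteq K$. At a point of $\partial Y$ we apply Definition~\ref{def:pc} to the coefficient functions on a neighbourhood $U^-\Subset U$, noting that $\overline{U^-\cap Y}$ is a compact subset of $U\cap K$. In case (II) we take each $U'_\alpha$ connected and meeting $K$, so that $\Omega'=\bigcup_\alpha U'_\alpha$ is connected.

Fix continuous seminorms $|\cdot|_\alpha$ on $\cO_\cX(U'_\alpha)$ whose unit balls are bounded on $U''_\alpha$. Let $D$ be a vector field on $\Omega$, or a difference $g^*-e^*$ of pullbacks of morphisms which map each $U_\alpha$ into $U_\alpha^+$. We put
$$\|D\|=\sum_{\alpha,j}|Dz_{\alpha j}|_\alpha.$$
If $\|D\|=0$, then $Dz_{\alpha j}=0$ on $U''_\alpha$ for all $\alpha,j$. So in this case $D=0$, respectively $g=e$, near $K$.

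\begin{lemma}\label{lem:compact}
Let $(D_n)$ be either a sequence of vector fields on $\Omega$, or a sequence $D_n=g_n^*-e_n^*$ where $g_n,e_n:\cX|_\Omega\to\cX$ tend to the inclusion. Suppose $\varepsilon_n=\|D_n\|>0$ for all $n$. Then, along a subsequence, each $D_nz_{\alpha j}/\varepsilon_n$ converges in $\cO_\cX(U'_\alpha)$. In the second case there is a non-zero even vector field $v$ on $\Omega'$ such that $D_nh/\varepsilon_n\to vh$ locally on $\Omega'$ for all local functions $h$.
\end{lemma}

\begin{proof}
Let $y\in U_\alpha$ and let $h$ be defined near $y$. By \eqref{eq:had}, on a fixed neighbourhood of $y$ and for large $n$ we have
\begin{equation}\label{eq:Dn}
D_nh=\sum_j(D_nz_{\alpha j})H_{j,n},
\end{equation}
where each sequence $(H_{j,n})_n$ converges. The sequences $D_nz_{\alpha j}/\varepsilon_n$ are bounded on $U''_\alpha$, and these sets cover $K$. By \eqref{eq:Dn}, each sequence $D_nz_{\beta j}/\varepsilon_n$ is therefore bounded near every point of $U_\beta\cap K$. By (C) it is bounded on $U'_\beta$, and we can pass to a subsequence along which all of them converge.

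Using \eqref{eq:Dn} again, we see that $vh=\lim D_nh/\varepsilon_n$ exists locally on $\Omega'$ for every $h$. In the second case, the identity
$$D_n(hh')=(D_nh)(g_n^*h')+(e_n^*h)(D_nh')$$
shows that $v$ is an even derivation. It is non-zero because $\sum_{\alpha,j}|vz_{\alpha j}|_\alpha=1$.
\end{proof}

\begin{prop}\label{prop:finite}
In the cases (I) and (II), $\Vect(\cX)$ is finite-dimensional.
\end{prop}

\begin{proof}
Take $\Omega=X$. Then $\|\cdot\|$ is a norm on $\Vect(\cX)$; in case (II) this uses the identity theorem. By Lemma~\ref{lem:compact}, every sequence in the unit sphere has a Cauchy subsequence. The assertion follows from Riesz' lemma.
\end{proof}

\section{Comparison with the compact-open topology}

The \emph{compact-open topology} on $\Aut_{\bar0}(\cX)$ is generated by the sets
$$\{g\mid\tilde g(\overline U)\subseteq U',\ (g^*h)|_U\in N\},$$
where $U\Subset X$ and $U'\subseteq X$ are open, $h\in\cO_\cX(U')$, and $N\subseteq\cO_\cX(U)$ is open. For compact supermanifolds this is the topology used in \cite{BK}. We compare it with the \emph{Lie topology} given by Theorem~\ref{thm:rep}. In the non-compact case we must show that automorphisms cannot approach the identity from an incomplete direction. This is a statement about the underlying manifold.

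\begin{lemma}\label{lem:limit}
Let $X$ be a connected complex manifold, $Y\Subset X$ a non-empty open set, and $\fh$ a finite-dimensional complex Lie algebra of holomorphic vector fields on $X$. Let $v_n\to v$ in $\fh$, and let $r_n>0$ tend to $0$. If each $\exp(r_nv_n)$ agrees on $Y$ with an automorphism $g_n$ of $X$, then $v$ is complete.
\end{lemma}

\begin{proof}
Choose non-empty open sets $Y_0\Subset Y_1\Subset Y$. By the Campbell--Hausdorff formula for local flows, there are a ball $N\subseteq\fh$ around $0$ and a holomorphic map $\beta:N\times N\to\fh$ with $\beta(u,u)=0$ such that, for $u,u'\in N$,
$$\exp(u)(Y_1)\subseteq Y,\qquad \exp(\beta(u,u'))(Y_0)\subseteq Y_1,$$
$$\exp(u')=\exp(u)\circ\exp(\beta(u,u'))\quad\text{on }Y_0.$$
Induction on $|k|$ shows that $g_n^k=\exp(kr_nv_n)$ on $Y_1$ for all $k\in\mathbb Z$ with $kr_nv_n\in N$.

Fix $T>0$ with $3Tv\in N$, and let $Z\Subset X$ be any connected open set containing $Y_0$. Consider the pairs $(t,k)\in\R\times\mathbb Z$ with $|t|<T$ and $|t-kr_n|<r_n$. As $n\to\infty$, the difference $kr_nv_n-tv$ tends to $0$ uniformly in these pairs. So we can fix $n$ such that, for all of them, $kr_nv_n\in N$ and $\exp(\beta(kr_nv_n,tv))$ is defined on $Z$. Put
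$$F_k(t,x)=g_n^k\big(\exp(\beta(kr_nv_n,tv))(x)\big),\qquad x\in Z.$$
This map is real-analytic, it is holomorphic in $x$, and it equals $\exp(tv)(x)$ for $x\in Y_0$. By the identity theorem in $x$, the $F_k$ glue to a map $F:(-T,T)\times Z\to X$ with $F(0,x)=x$ and $\partial_tF=v\circ F$. Since $T$ does not depend on $Z$, all integral curves of $v$ exist on $(-T,T)$.
\end{proof}

\begin{thm}\label{thm:top}
Let $\cX$ be a compact complex superspace, or a connected complex supermanifold such that $X$ is exhausted by pseudoconcave domains. Then the Lie topology on $\Aut_{\bar0}(\cX)$ is the compact-open topology.
\end{thm}

\begin{proof}
The Lie topology is at least as fine as the compact-open topology, since the universal family is locally induced by holomorphic morphisms. Left translations are homeomorphisms for both topologies. Using a countable atlas, we find compact-open neighbourhoods $N_1\supseteq N_2\supseteq\dots$ of $\id$ such that every sequence $g_n\in N_n$ tends to $\id$. It therefore suffices to prove the following claim: if automorphisms $g_n$ tend to $\id$, then $g_n=E_{u_n}$ for large $n$, with $u_n\to0$ in $W$.

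In the compact case put $K=\Omega=X$. Otherwise choose pseudoconcave domains $Y_1\Subset Y_2\Subset\dots$ exhausting $X$. For $j\ge2$ the spaces $\Vect(\cX|_{Y_j})$ are finite-dimensional by Proposition~\ref{prop:finite}, and the restriction maps between them are injective. These maps are thus bijective from some index on. So we can fix $Y=Y_j$ such that $Y$ contains all points $x_i$ and every vector field on $\cX|_Y$ extends to $\cX$. Put $K=\overline Y$, and let $\Omega\Subset X$ be an open neighbourhood of $K$. We use the notation of Section~6. In both cases, every vector field on $\Omega'$ is the restriction of a global one; in the second case this holds because $\Omega'$ is connected and contains $Y$.

Let $\fb$ be a real complement of $\fa$ in $\Vect_{\bar0}(\cX)$. For $(u,b)$ near $0$ in $W\times\fb$, the morphism
$$e(u,b)=E_u\circ\exp(b):\cX|_\Omega\to\cX$$
is defined. The flow $\exp(b)$ depends holomorphically on $b\in\Vect_{\bar0}(\cX)$, by Lemma~\ref{lem:flow} applied to the field $\sum_jt_jv_j$ on $\C^p\times\cX$. Define $\ell(e(u,b))\in\C^p$ by the same formula as for automorphisms. This is a real-analytic function of $(u,b)$, and its differential at $0$ is the bijection $(u,b)\mapsto L(\omega_0(u)+b)$. Since $\ell(g_n)\to\ell(\id)$, there are $(u_n,b_n)\to0$ such that $e_n=e(u_n,b_n)$ satisfies
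$$\ell(e_n)=\ell(g_n)$$
for large $n$. The morphisms $e_n$ tend to the inclusion.

Suppose that $\|g_n^*-e_n^*\|>0$ for infinitely many $n$. Then Lemma~\ref{lem:compact} yields a non-zero vector field $v$ on $\Omega'$, which extends to $\cX$. As $\lambda_i(g_n^*h_i-e_n^*h_i)=0$ for all $i$, we get $L(v)=0$. This contradicts the injectivity of $L$. Hence $g_n=e_n$ near $K$ for large $n$. In the compact case $\fb=0$, and the claim is proved.

In the other case, the automorphism $E_{u_n}^{-1}\circ g_n$ agrees with $\exp(b_n)$ on $Y$. Suppose that $b_n\neq0$ for infinitely many $n$. Along a subsequence, $b_n/|b_n|$ then converges to some $b\in\fb\setminus\{0\}$, where $|\cdot|$ is any norm on $\fb$. Apply Lemma~\ref{lem:limit} to the Lie algebra of reductions of even vector fields, with $r_n=|b_n|$. It shows that $b$ is complete, so $b\in\fa\cap\fb=0$, a contradiction. Thus for large $n$ we have $b_n=0$, and $g_n=E_{u_n}$ by the identity theorem.
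\end{proof}

Proposition~\ref{prop:finite} and Theorem~\ref{thm:top} together prove Theorem~B.

\section{The case of a single pseudoconcave domain}

One pseudoconcave domain suffices for the existence of $\Aut(\cX)$. It does not suffice for Theorem~\ref{thm:top}, even in odd dimension zero. The example below uses a lacunary series over a rotation, a device known from the study of skew products (cf.\ \cite{Fur}).

\begin{prop}
There is a connected complex manifold $X$ of dimension $3$ which contains a pseudoconcave domain and whose automorphism group is not a Lie group in the compact-open topology.
\end{prop}

\begin{proof}
Let $d_1=1$ and $d_{k+1}=8^{d_k}$. The series $F(z)=\sum_kz^{d_k}$ has radius of convergence $1$. Put $\zeta_k=e^{2\pi i/d_k}$. Since $d_k$ divides $d_j$ for $j\ge k$, the difference
$$P_k(z)=F(\zeta_kz)-F(z)=\sum_{j<k}(\zeta_k^{d_j}-1)z^{d_j}$$
is a polynomial. For $k\geq 2$ and $|z|\le2$ we have $|P_k(z)|\le2\pi k\,d_{k-1}2^{d_{k-1}}/d_k$, which tends to $0$.

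Let $(z,y)$ be coordinates on $\C^2\subset\PP^2$, and define
$$B_1=\big(\PP^2\setminus\{|z|^2+|y|^2\le9\}\big)\cup\{(z,y)\in\C^2\mid|z|<1\},\qquad B_2=\{|z|<2,\ |y|<1\}.$$
Then $B_1\cap B_2$ is the unit bidisc. Let $X$ be the $\PP^1$-bundle over $B_1\cup B_2$ obtained from $B_1\times\PP^1$ and $B_2\times\PP^1$ by the relation $u_2=u_1+F(z)$ between affine fibre coordinates. The part of $X$ over $\PP^2\setminus\{|z|^2+|y|^2\le16\}$ is a pseudoconcave domain, by the Levi criterion.

The rotation $(z,y)\mapsto(\zeta_kz,y)$ preserves $B_1$ and $B_2$. It lifts to an automorphism $g_k$ of $X$ with $g_k^*u_1=u_1$ and $g_k^*u_2=u_2+P_k(z)$. We have $g_k\ne\id$ for $k\ge2$, and $g_k\to\id$ in the compact-open topology.

Suppose that the automorphism group is a Lie group in this topology. A continuous action of a Lie group by holomorphic maps is real-analytic \cite{BM45}. So the Lie algebra is a finite-dimensional space of holomorphic vector fields, and $g_k=\exp(\xi_k)$ with $0\neq\xi_k\to0$ for large $k$. Along a subsequence $\xi_k/|\xi_k|\to\xi\ne0$, and $(g_k^*h-h)/|\xi_k|\to\xi h$ for local functions $h$. Taking $h=z,y,u_1$ over the bidisc gives $\xi=cz\,\partial/\partial z$ in these coordinates. Here $c\ne0$, because $X$ is connected. It follows that $\xi u_2=czF'(z)$ for $|z|<1$. But $\xi u_2$ is holomorphic on $B_2\times\C$, which contradicts the radius of convergence of $F$.
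\end{proof}

\section{Examples}

We close with two classes of non-compact supermanifolds to which all of Theorem~B applies. In the first, $\Aut(\cX)$ is a complex Lie supergroup. In the second it is not.

\begin{ex}\label{ex:reg}
Let $Z$ be a connected compact normal complex space of dimension at least $2$ with isolated singularities. Let $\cX$ be any complex supermanifold whose underlying manifold $X$ is the regular locus of $Z$. We do not assume that $\cO_\cX$ extends across the singular points.

Remove from $Z$ closed balls of a small generic radius around the singular points, taken in local embeddings. The remaining open set has smooth boundary with negative definite Levi form. As the radius decreases, its components through a fixed base point exhaust $X$. Moreover, every holomorphic vector field on $X$ extends to $Z$ by normality. Its flow on the compact space $Z$ is global and preserves the regular locus. Hence all even vector fields on $\cX$ are complete.

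By Theorems~A and~B, the group $\Aut_{\bar0}(\cX)$ with the compact-open topology is a complex Lie group with Lie algebra $\Vect_{\bar0}(\cX)$. It underlies the complex Lie supergroup $\Aut(\cX)$, which has Lie superalgebra $\Vect(\cX)$ and satisfies the universal property.
\end{ex}

\begin{ex}
Let $2\le c\le m$ and $n\ge1$. Let $\cX$ be the open subsupermanifold of $\PP^{m|n}$ over
$$X=\PP^m\setminus\{z_1=\dots=z_c=0\},$$
where $z_0,\dots,z_m$ are the even homogeneous coordinates. For $(m|n)=(3|4)$ and $c=2$ this is supertwistor space. The domains
$$\Big\{|z_0|^2+\sum_{j>c}|z_j|^2<r\sum_{j=1}^c|z_j|^2\Big\},\qquad r>0,$$
exhaust $X$, and their Levi forms have $c-1$ negative eigenvalues. So $\Aut(\cX)$ exists, and $\Aut_{\bar0}(\cX)$ is a Lie group in the compact-open topology.

Use affine coordinates $y_1,\dots,y_m,\theta_1,\dots,\theta_n$ on $\{z_0\neq0\}$. The odd fields $Q=\partial/\partial\theta_1$ and $Q'=\theta_1\,\partial/\partial y_1$ come from $\mathfrak{gl}(m+1|n)$, so they are global. Both have square zero, so each generates an action of the additive supergroup $\C^{0|1}$ on $\cX$. If both actions factored through the action of one complex Lie supergroup, then $[Q,Q']=\partial/\partial y_1$ would be induced by a one-parameter subgroup and would be complete. However, its integral curve starting at $(-1,0,\dots,0)$ leaves $X$ at time $1$.

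Thus no complex Lie supergroup has the universal property of \cite{BK} for this $\cX$, whereas the generalized Lie supergroup $\Aut(\cX)$ does.
\end{ex}

\end{document}
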